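# Slow collisions of anisotropic dipolar condensate solitons: capture, alignment and permanent binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow collisions of quasi-two-dimensional anisotropic dipolar solitons have been studied by simulation and by variational approximations. We derive their low-velocity laws rigorously from the Gross–Pitaevskii equation, for identical solitons in phase or in antiphase. As the speed $v$ tends to zero, a pair launched from arbitrarily far away follows the Newtonian orbit of two point dipoles. The range of impact parameters leading to capture scales as $v^{-2/3}$, and side-by-side solitons rebound elastically. Every captured pair arrives head to tail, at a speed independent of the launch. Below an explicit launch speed the pair stays bound for all time and returns to contact at arbitrarily late times. We also exclude a reported decay into four solitons.

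## 1. Introduction

Contact attraction alone cannot support a stable bright soliton in two dimensions. The dipolar interaction in a Bose–Einstein condensate can [2,3]. With the dipoles polarized in the plane of motion, the soliton is anisotropic [3]. Conditions for observing it remain under study [4].

Nath, Pedri and Santos [5] found fusion in slow collisions of isotropic dipolar solitons. Eichler et al. [6] found excitation and merging of anisotropic ones. Young-S. and Adhikari [1] mapped the anisotropic collision against speed and direction. They reported that slow solitons coalesce and never separate, and that somewhat faster ones turn through a right angle or decay into four solitons. Simulations of finite duration cannot settle the limit $v\to0$, nor whether binding is permanent.

We address both questions for the equation of [1]. Theorem 1 describes the slow collision from an arbitrarily large distance down to a distance independent of $v$. It shows that low speed does not always lead to coalescence, and that captured solitons lose the memory of their incident direction. Theorem 2 proves permanent binding below the dissociation energy.

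The closest rigorous results that we know concern the gravitational Hartree equation, whose solitons can follow Kepler orbits [7,8]. They use the nondegeneracy of its ground state, which we do not assume here. We combine variational stability [9], energy-based derivations of Newton's law [10], localized momenta [11] and McGehee's collision variables [12,13]. For point dipoles, capture at impact parameters proportional to (energy)$^{-1/3}$ is familiar [14]. The new ingredient is a bound on the force exerted by radiation, with a constant small enough for the dipolar attraction to dominate it.

Section 2 gives the model and Sec. 3 the properties of a single soliton. The collision theorems are stated and proved in Sec. 4. Section 5 summarizes them and their limits.

## 2. Mean-field model

### 2.1. Quasi-2D equation

The dipoles point along $z$ and the trap acts along $y$. Each soliton contains $N$ atoms and has norm $\int|\phi|^2=1$. In oscillator units, put
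$$g=4\pi Na>0,\qquad \varepsilon=a_{\rm dd}/a>1,\qquad \gamma=g/\sqrt{2\pi}.$$
With $\boldsymbol\rho=(x,z)$ and $n=|\phi|^2$, Eq. (6) of [1] reads
$$
i\partial_t\phi=-\tfrac12\nabla^2\phi+(Kn)\phi,\qquad
\widehat K(\mathbf k)=\gamma\Big[1-\varepsilon+3\varepsilon\!\int\!\frac{k_z^2\,e^{-k_y^2/2}}{k^2+k_y^2}\frac{dk_y}{\sqrt{2\pi}}\Big],\tag{1}
$$
where $K$ is a Fourier multiplier and $k^2=k_x^2+k_z^2$.

The operator $K$ is bounded on $L^p$ for $1<p<\infty$. By the standard theory [15], an $H^1$ solution exists as long as its $H^1$ norm stays bounded. It conserves the norm and the energy
$$E[\phi]=\tfrac12\|\nabla\phi\|^2+\tfrac12\langle n,Kn\rangle .$$
The current $\mathbf j=\mathrm{Im}(\bar\phi\nabla\phi)$ satisfies, weakly,
$$
\partial_tn=-\nabla\cdot\mathbf j,\qquad
\partial_tj_a=-\partial_b\,\mathrm{Re}(\partial_a\bar\phi\,\partial_b\phi)+\tfrac14\partial_a\nabla^2n-n\,\partial_aKn.\tag{2}
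$$

### 2.2. Long-range tail

The symbol $\widehat K$ is bounded and $|\nabla\widehat K|\le C/k$, so $\mathbf k\widehat K(\mathbf k)$ is Lipschitz. In real space,
$$K=\gamma(1-\varepsilon)\delta-\frac{3\varepsilon\gamma}{4\pi}\partial_z^2\int\frac{e^{-y^2/2}\,dy}{\sqrt{\rho^2+y^2}} .$$
Hence, for $\rho\ge1$,
$$
K=U+O(\rho^{-5}),\quad \nabla K=\nabla U+O(\rho^{-6}),\qquad U=\frac{Af(\vartheta)}{\rho^3}.\tag{3}
$$
Here $f=1-3\cos^2\vartheta$, the angle $\vartheta$ is measured from the $z$ axis, and $A=3g\varepsilon/4\pi=3Na_{\rm dd}$. The interaction is attractive along $z$ and repulsive along $x$. (The verbal description in Sec. 4 of [1] interchanges these two cases.)

Unless stated otherwise, constants $C$ depend only on $g$ and $\varepsilon$.

## 3. Result: Stationary soliton

Weinstein's sharp inequality [16] is $\|n\|^2\le\|\phi\|^2\|\nabla\phi\|^2/N_T$, with $N_T\simeq5.85$. Define
$$
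g_T=\sqrt{2\pi}\,N_T/(\varepsilon-1).\tag{4}
$$
Let $\widehat K_\infty=\gamma(1-\varepsilon+3\varepsilon k_z^2/k^2)$. Let $g_c$ be the largest $g$ for which $\|\nabla\phi\|^2+\langle n,K_\infty n\rangle\ge0$ at unit norm. This is the collapse threshold of Eychenne and Rougerie [17]. They show that it is attained, and since $\widehat K_\infty>\gamma(1-\varepsilon)$ almost everywhere, $g_c>g_T$.

Write $I(M)$ for the infimum of $E$ at norm $M$, and set $I=I(1)$, $M_T=g_T/g$, $M_c=g_c/g$. The following lemma is of a standard kind [9]. A variational estimate of the lower threshold appears in [4].

**Lemma 1.** *Let $g_T<g<g_c$.*

*(i) At norm $M<M_c$ the energy controls the $H^1$ norm. On $[0,M_c)$ the function $I(M)$ is concave. It vanishes for $M\le M_T$, and $I(M)/M$ is strictly decreasing for $M>M_T$.*

*(ii) At unit norm, minimizing sequences are precompact in $H^1$ up to translation. The minimizers, called solitons below, have zero momentum and decay exponentially in $H^1$.*

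*Proof.* Since $\widehat K-\widehat K_\infty$ is bounded and tends to zero at infinity,
$$|\langle n,(K-K_\infty)n\rangle|\le\eta\|n\|^2+C_\eta M^2$$
for every $\eta>0$. This gives the $H^1$ bound.

The function $I(M)/M$ is an infimum of affine functions of $M$, hence concave. Spreading a test function shows that it is nonpositive. We have $\widehat K\ge\gamma(1-\varepsilon)$, with equality as $k\to0$. Weinstein's inequality therefore gives $I(M)=0$ for $M\le M_T$, and a wide Townes profile gives $I(M)<0$ for $M>M_T$. Finally, $-I(M)$ is the product of $M$ and a nonnegative, nondecreasing convex function, so it is convex.

For (ii) we use the profile decomposition [18]. Along a subsequence, a bounded sequence $\phi_k$ in $H^1$ is a sum of $J$ profiles $\psi_i$, whose centers move infinitely far apart, and a remainder $w_k^J$. The remainder tends to zero in $L^4$ as $k\to\infty$ and then $J\to\infty$. Norms and kinetic energies add. Interaction energies add too, because $K$ is bounded on $L^2$ and commutes with translations. Thus
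$$
\lim_k E[\phi_k]=\sum_iE[\psi_i]+\tfrac12\lim_J\lim_k\|\nabla w_k^J\|^2 .\tag{5}
$$
By (i), $I(m)>mI$ for $0<m<1$. A minimizing sequence therefore has one profile, of unit norm, and no remainder.

A Galilean boost would lower the energy of a minimizer $Q$ with nonzero momentum. The chemical potential $2I-\frac12\|\nabla Q\|^2$ is negative and $K|Q|^2$ vanishes at infinity, so the usual Agmon estimate gives the decay. ∎

Fix a compact, phase-invariant set $\mathcal G$ of solitons that contains a translate of each soliton.

Theorem 2 will require $g_T<g<g_c/2$, so that the merged condensate cannot collapse. This range is not empty. With $s^2=(\varepsilon-1)/(2\varepsilon+1)$,
$$-\widehat K_\infty\le\gamma(\varepsilon-1)\big(1-k_z^2/s^2k_x^2\big)_+ .$$
Integrate over $k_z$, bounding $|\hat n(\mathbf k)|$ by $\int|\hat n(k_x;z)|\,dz$. On each line of fixed $z$ use $\||\partial_x|^{1/2}n\|\le\sqrt2\|\phi\|\|\partial_x\phi\|$. The Minkowski and Cauchy–Schwarz inequalities give
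$$-\langle n,K_\infty n\rangle\le\frac{4s\gamma(\varepsilon-1)}{3\pi}\|\phi\|^2\|\partial_x\phi\|^2 .$$
So $g_c/g_T\ge3\pi/(4sN_T)$, which exceeds 2 for $\varepsilon\le1.13$. For the values $g=8$, $\varepsilon=3.35$ of [1], the stable $g=16$ soliton computed there is numerical evidence for the same condition.

## 4. Result: Collision dynamics

Call a state *symmetric* if it has norm 2 and $\phi(-\boldsymbol\rho)=\pm\phi(\boldsymbol\rho)$. The evolution preserves this property. As in [1], we launch two solitons at separation $\mathbf d$ with velocities $\pm\mathbf v$:
$$
\phi(\boldsymbol\rho,0)=c\big[Q(\boldsymbol\rho-\tfrac12\mathbf d)e^{i\mathbf v\cdot\boldsymbol\rho}\pm Q(-\boldsymbol\rho-\tfrac12\mathbf d)e^{-i\mathbf v\cdot\boldsymbol\rho}\big].\tag{6}
$$
Here $Q\in\mathcal G$, $v\le1$, and $c$ fixes the norm.

A symmetric state is a *$\delta$-pair* if its $H^1$ distance from $Q(\boldsymbol\rho-\mathbf X_0)\pm Q(-\boldsymbol\rho-\mathbf X_0)$ is less than $\delta$, for some $Q\in\mathcal G$ and $|\mathbf X_0|>1/\delta$.

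Choose a smooth radial function $0\le\kappa\le1$, supported in the open unit disc, with $\kappa(\mathbf y)=1$ for $y\le1/20$ and $|\nabla\kappa|\le1.1$. Put $\kappa_X(\boldsymbol\rho)=\kappa((\boldsymbol\rho-\mathbf X)/|\mathbf X|)$. The position and velocity of one soliton are defined by
$$
\int\kappa_X\,(\boldsymbol\rho-\mathbf X)\,n=0,\qquad \mathbf V=\int\kappa_X\,\mathbf j .\tag{7}
$$
On the scale $|\mathbf X_0|$, the density of a $\delta$-pair is close to two unit point masses. The first integral in (7) is therefore $C^1$-close, on that scale, to $\mathbf X_0-\mathbf X$. For small $\delta$ it has a unique zero near $\mathbf X_0$, and by (2) this zero is $C^1$ in time.

The separation is $\mathbf R=2\mathbf X$. The conserved energy above dissociation $H$ and the internal energy $\Delta$ are given by
$$
H=E[\phi]-2I=V^2+U(\mathbf R)+\Delta .\tag{8}
$$

The natural length of a slow collision is
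$$\ell=(A/v^2)^{1/3}.$$
In the variables $\mathbf r=\mathbf R/\ell$, $\mathbf w=\mathbf V/v$ and $s=vt/\ell$, two point dipoles obey
$$
\frac{d\mathbf r}{ds}=2\mathbf w,\qquad\frac{d\mathbf w}{ds}=-\nabla\frac{f(\vartheta)}{r^3}.\tag{9}
$$
Let $\mathbf u$ be a unit vector at angle $\theta$ to $z$. The *orbit $(\theta,\beta)$* is the solution coming from infinity with $\mathbf w\to\mathbf u$ and $\mathbf r\times\mathbf w\to\beta$. Because the force is $O(r^{-4})$, the standard contraction argument shows that this orbit is unique up to a time shift and continuous in $(\theta,\beta)$. We call it *captured* if $\inf r=0$.

**Theorem 1.** *Let $g_T<g<g_c$. In (6) take $\mathbf v=v\mathbf u$, $\mathbf d\cdot\mathbf u<0$ and $\mathbf d\times\mathbf u=\beta\ell$. Let $v\to0$ with $\theta,\beta$ fixed and $d/\ell\to\infty$ at any rate.*

*(a) After a time shift, $(\mathbf R/\ell,\mathbf V/v)$ converges to the orbit $(\theta,\beta)$, uniformly on compact subsets of its interval of existence. On these subsets $\Delta=O(v^{8/3})$.*

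*(b) Suppose that the orbit is captured, and let $R_*$ be any sufficiently large constant. For small $v$ the separation falls to $R_*$. When it first does so,*
$$
\sin^2\vartheta+\Big|\sqrt{\frac{R_*^3}{2A}}\,\mathbf V+\frac{\mathbf R}{R_*}\Big|^2+R_*^3|\Delta|\le\frac{C}{R_*},\tag{10}
$$
*where $\vartheta$ is the angle of $\mathbf R$, and $C$ is independent of $\theta$, $\beta$ and $R_*$.*

*(c) The captured orbits form an open set in $(\theta,\beta)$, bounded in $\beta$. It contains every head-on orbit ($\beta=0$) with $0\le\theta\le\arccos(1/\sqrt3)\simeq54.7^\circ$. All orbits near $(90^\circ,0)$ escape, and that orbit itself turns back at $r=1$.*

The captured impact parameters thus fill a width proportional to $\ell\propto v^{-2/3}$. The limiting arrival state in (10) is the same for all of them.

**Theorem 2.** *Let $g_T<g<g_c/2$. There is a constant $R_*$ such that every symmetric solution with $H<0$ is global and has the following properties.*

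*(a) At every time, more than half of all the atoms lie within distance $\max\{R_*,(3A/|H|)^{1/3}\}$ of the origin.*

*(b) At arbitrarily late times, more than half of them lie within distance $R_*$ of the origin.*

*(c) If $g\le2g_T$, every profile decomposition along times $t_k\to\infty$ has exactly one self-bound profile, that is, one with negative energy in its rest frame. It sits at the origin and its energy is below $2I$.*

By (3) and the decay of $Q$, the launch (6) has $H=v^2+U(\mathbf d)+O(d^{-4})$. For large $d$, Theorem 2 therefore applies whenever
$$
v^2<\frac{A(3\cos^2\vartheta_d-1)}{d^3}-\frac{C}{d^4},\tag{11}
$$
where $\vartheta_d$ is the angle of $\mathbf d$.

### 4.1. Equations of motion of a separated pair

**Proposition 2.** *There are constants $\delta$ and $C_0$ such that every $\delta$-pair has $e:=\Delta+C_0R^{-4}\ge R^{-4}$. Along a solution that is a $\delta$-pair,*
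$$
|\dot{\mathbf R}-2\mathbf V|\le Ce,\qquad\dot{\mathbf V}=-\nabla U(\mathbf R)+\boldsymbol\Phi,\qquad|\boldsymbol\Phi|\le\frac52\,\frac eR .\tag{12}
$$

What matters is that $5/2$ is smaller than the exponent 3 in $U$.

*Proof.* Let $\Omega_L$ be the region at distance greater than $L$ from both points $\pm\mathbf X_0$. Set
$$Y(L)=\int_{\Omega_L}(|\nabla\phi|^2+|\phi|^2),\qquad L_1=|\mathbf X_0|/40 .$$
We write $\eta$ for any quantity that becomes arbitrarily small when a length $L_0$ is first fixed large and $\delta$ is then taken small. Compactness of $\mathcal G$ gives $Y(L_0/4)\le\eta$ and $V\le\eta$. The Sobolev inequality gives $\|n\|_{L^2(\Omega_L)}\le CY(L)$.

*Step 1: the internal energy controls the exterior.* Let $L_0\le L\le L_1$. Choose $\chi_+$ equal to 1 within $L/2$ of $\mathbf X_0$ and to 0 beyond $L$, and let $\chi_-$ be its mirror image. Complete these to a partition $\chi_+^2+\chi_-^2+\chi_0^2=1$ with gradients $O(1/L)$. Put $\phi_\alpha=\chi_\alpha\phi$, $n_\alpha=|\phi_\alpha|^2$ and $m=\int n_0$. Then
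$$
E[\phi]\ge2E[\phi_+]+\tfrac12\|\nabla\phi_0\|^2+\langle n_+,Kn_-\rangle-\eta Y(L/4).
$$
The last term covers three errors:

- The localization error of the kinetic energy is $O(L^{-2}Y(L/2))$.
- The term $\langle n_0,Kn_0\rangle$ is $O(Y(L/2)^2)$.
- In $\langle n_\pm,Kn_0\rangle$, the part of $n_\pm$ within $L/4$ of its center contributes $O(L^{-3}m)$ by (3). The rest contributes $O(Y(L/4)^2)$.

By symmetry, $\phi_+$ has norm $1-m/2$. Its momentum is $\mathbf V+O(Y(L/2))$. Removing this momentum by a boost and using Lemma 1,
$$2E[\phi_+]\ge2I+|I|m+V^2-\eta Y(L/4).$$

Define
$$S=1+|\mathbf X-\mathbf X_0|+\int_{|\boldsymbol\rho-\mathbf X_0|<L_1}|\boldsymbol\rho-\mathbf X_0|\,n .$$
Expanding (3) about $\mathbf R$ gives
$$
\begin{aligned}
\langle n_+,Kn_-\rangle&=U(\mathbf R)+O(R^{-4}S+R^{-3}m),\\
\langle n_+,\nabla Kn_-\rangle&=\nabla U(\mathbf R)+O(R^{-5}S+R^{-4}m).
\end{aligned}\tag{13}
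$$
Inserting these estimates in (8),
$$
\tfrac12\|\nabla\phi_0\|^2+|I|m\le\Delta+CR^{-4}S+\eta Y(L/4).\tag{14}
$$

Put $b=\Delta_++R^{-4}S$, where $\Delta_+=\max(\Delta,0)$. The left side of (14) controls $Y(L)$. For small $\eta$ we obtain $Y(L)\le Cb+4^{-6}Y(L/4)$, and iteration gives
$$Y(L)\le Cb+C(L_0/L)^6 .$$
From (7) and the monotonicity of $Y$,
$$S\le CL_0+C\int_{L_0}^{L_1}Y(L)\,dL\le C(L_0+Rb).$$
Since $R$ is large, this yields $b\le2\Delta_++CL_0R^{-4}$.

Now take $L=L_1$ in (14):
$$\tfrac12\int_{\Omega_{L_1}}|\nabla\phi|^2\le\Delta+\eta\Delta_++C_1R^{-4},$$
where $C_1$ depends on $L_0$. In particular $\Delta\ge-C_1R^{-4}$. For large $C_0$ we conclude that $e\ge(C_0-C_1)R^{-4}$ and
$$
\tfrac12\int_{\Omega_{L_1}}|\nabla\phi|^2\le(1+\eta)e,\qquad Y(L_1/2)\le Ce,\qquad S\le C(L_0+Re).\tag{15}
$$
The constants here do not grow with $C_0$.

*Step 2: the motion.* Differentiate the first equation of (7) using (2). The weight $\kappa_X(\boldsymbol\rho-\mathbf X)$ has bounded derivatives in $\boldsymbol\rho$ and $\mathbf X$. Outside $\Omega_{L_1}$ it equals either $\boldsymbol\rho-\mathbf X$ or zero. Hence $\dot{\mathbf X}=\mathbf V+O(e)$.

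Differentiating the second equation gives
$$
\dot{\mathbf V}=\int\mathrm{Re}\big[\nabla\bar\phi\,(\nabla\kappa_X\cdot\nabla\phi)\big]+\int(\partial_t\kappa_X)\,\mathbf j-\tfrac14\int n\,\nabla\nabla^2\kappa_X+\mathbf B(n,n),
$$
where $\mathbf B(a,a')=-\frac12\langle a,[\kappa_X,\nabla K]a'\rangle$ is a symmetric bilinear form.

The support of $\nabla\kappa_X$ lies in $\Omega_{L_1}$ and is disjoint from its mirror image. It therefore carries at most half of $\int_{\Omega_{L_1}}|\nabla\phi|^2$. Since $|\nabla\kappa_X|\le2.2/R$, the first integral is at most $2.2(1+\eta)e/R$ in modulus. The next two integrals are at most $\eta e/R$.

In the last term insert $n=n_++n_-+n_0$, with $L=L_1$. The function $\kappa_X$ is constant, equal to 1 and 0 respectively, within a distance of order $R$ of the supports of $n_+$ and $n_-$. Therefore
$$
\mathbf B(n_\pm,n_\pm)=0,\qquad2\mathbf B(n_+,n_-)=-\langle n_+,\nabla Kn_-\rangle,\qquad\mathbf B(n_\pm,n_0)=O(R^{-4}e).
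$$
Because $\mathbf k\widehat K$ is Lipschitz, the commutator has $L^2$ operator norm at most $C\int k|\widehat{\kappa_X}|\,d\mathbf k\le C/R$. Thus $|\mathbf B(n_0,n_0)|\le CY(L_1/2)^2/R\le\eta e/R$.

With (13) and (15) we obtain
$$|\boldsymbol\Phi|\le(2.2+\eta)\,e/R+CL_0R^{-5}.$$
Taking $C_0$ large absorbs the last term and proves (12). ∎

Fix this $\delta$. Let $B$ exceed the $H^1$ norm of every $\delta$-pair. When $g<g_c/2$, let it also exceed that of every symmetric state with $H\le0$. The next lemma shows that a separated state of low energy must be a pair.

**Lemma 3.** *There are $H_0,\rho_0>0$ such that every symmetric state with $\|\phi\|_{H^1}\le B$, $H\le H_0$ and $\int_{\rho<\rho_0}n\le1$ is a $\delta$-pair.*

*Proof.* Otherwise there are counterexamples $\phi_k$ with $H\le1/k$ and $\int_{\rho<k}|\phi_k|^2\le1$. Their profile at the origin has norm $M\le1$. The other profiles can be extracted in mirror pairs, with norms $m_i$ satisfying $\sum m_i\le1-M/2$. Equation (5) and Lemma 1 give
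$$2I\ge I(M)+2\sum_iI(m_i)\ge I(M)+2I(1-M/2).$$
The last expression is concave in $M$. It equals $2I$ at $M=0$ and exceeds $2I$ at $M=1$, because $2I(1/2)>I$. Hence $M=0$ and all the inequalities are equalities.

There is then a single mirror pair, consisting of solitons, and the remainder tends to zero in $H^1$. So $\phi_k$ is a $\delta$-pair for large $k$, a contradiction. ∎

From now on take $R_*\ge\rho_0$ so large that a $\delta$-pair with $R\ge R_*$ has $\int_{\rho<\rho_0}n<1/2$. Being a $\delta$-pair is an open condition. Lemma 3 and continuity then show that **a pair with $H\le H_0$ and $R>R_*$ remains a pair, and obeys (12), until $R=R_*$.**

### 4.2. Approach with an impact parameter

We prove Theorem 1(a). Differentiating (8) and using (12),
$$|\dot e|\le5Ve/R+CR^{-4}e+CVR^{-5}.$$
In the scaled variables, with $\bar e=e/v^2$, the equations become
$$
\begin{gathered}
\frac{d\mathbf r}{ds}=2\mathbf w+O(v\bar e),\qquad\frac{d\mathbf w}{ds}=-\nabla\frac f{r^3}+O\Big(\frac{\bar e}r\Big),\\
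\Big|\frac{d\bar e}{ds}\Big|\le\frac{5w\bar e}r+\frac{Cv\bar e}{r^4}+\frac{Cw}{\ell r^5}.
\end{gathered}\tag{16}
$$
For small $v$ the launch is a $\delta$-pair with $H=v^2(1+o(1))$. It has $\mathbf R=\mathbf d+O(1)$, a velocity $\mathbf V$ exponentially close in $d$ to $\mathbf v$, and $\bar e\le C/(\ell r^4)$.

Fix a large $r_1$, depending on $\beta$. While $r\ge r_1$, make the bootstrap assumptions
$$|\mathbf w-\mathbf u|\le10^{-2},\qquad|\mathbf r\times\mathbf w|\le|\beta|+1,\qquad\bar e\le1 .$$
The motion is then inward and almost radial, with $dr/ds\le-1.9w$. Consequently, for small $v$,
$$
\frac{d}{ds}(r^3\bar e)\le r^2\bar e\,(-5.7w+5w+Cv)+\frac{C}{\ell r^2}\le\frac C{\ell r^2}.
$$
Integration gives $\bar e\le C/(\ell r^4)$, however distant the launch. The first two equations of (16) now give
$$|\mathbf w-\mathbf u|\le Cr^{-3}+o(1),\qquad|\mathbf r\times\mathbf w-\beta|\le Cr^{-2}+o(1).$$
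These bounds improve the assumptions, which therefore hold down to $r=r_1$.

Shift time so that $r=r_1$ at $s=0$. By the Arzelà–Ascoli theorem, subsequences converge locally uniformly on $s\le0$. Every limit solves (9) and obeys the last two bounds without the $o(1)$ terms. It is therefore the orbit $(\theta,\beta)$, and the whole family converges.

On a compact interval of positive $s$ on which the orbit exists, its $r$ is bounded below. Gronwall's inequality in (16) gives $\bar e=O(1/\ell)$ and convergence there too. Since $v^2/\ell$ is proportional to $v^{8/3}$, part (a) follows. ∎

### 4.3. Deep inelastic collision

#### 4.3.1. Capture and alignment

Resolve $\mathbf V$ into radial and angular components, and introduce
$$
(p,q)=\sqrt{\frac{R^3}A}\,(V_R,V_\vartheta),\qquad\zeta=\frac{R^3e}A,\qquad h=\frac{R^3H}A,\qquad\frac{d\tau}{dt}=2\sqrt{\frac A{R^5}} .
$$
Write $h_\pm=\max(\pm h,0)$, and set
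$$
\omega=h_++\frac1R,\qquad W=q^2+3\sin^2\vartheta+\zeta+h_-,\qquad\Lambda=p+\frac{q\sin2\vartheta}{10}.
$$
The quantity $W$ measures the departure from a head-to-tail fall at zero energy.

**Lemma 4.** *There is $\omega_0>0$ such that the following holds for all large $R_*$. Suppose that a pair with $H\le H_0$ has, at some time, $R=R_0>R_*$, $h\le\omega_0$ and $\Lambda\le3/4$. Then $R$ reaches $R_*$ in finite time. At that time $p<0$ and*
$$W\le C\big[R_*^{-1}+(R_*/R_0)^{1/180}\big].$$

*Proof.* We work while $\omega$ is small, and check below that it stays small. Since $f=3\sin^2\vartheta-2$, Eq. (8) reads
$$p^2+W=2+O(\omega).\tag{17}$$
All the scaled variables are therefore bounded. With a prime for $d/d\tau$, Eqs. (8) and (12) give, up to errors $O(1/R)$,
$$
\begin{aligned}
(\ln R)'&=p,&p'&=\tfrac32(h-\zeta)-\tfrac12q^2+F_R,\\
\vartheta'&=q,&q'&=\tfrac12pq-\tfrac32\sin2\vartheta+F_\vartheta ,
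\end{aligned}\tag{18}
$$
where $\mathbf F=R^4\boldsymbol\Phi/2A$ satisfies $|\mathbf F|\le\frac54\zeta$. Using $|p|\le2$,
$$
\begin{aligned}
p'&\le-\tfrac32h_--\tfrac14\zeta-\tfrac12q^2+C\omega,\\
(q\sin2\vartheta)'&\le\tfrac52q^2-\sin^22\vartheta+\tfrac54\zeta+C\omega .
\end{aligned}
$$
By (17), $\cos^2\vartheta\ge1/4$, so $\sin^22\vartheta\ge\sin^2\vartheta$. It follows that
$$\Lambda'\le-W/30+C\omega,\qquad|\Lambda-p|\le W/10\le1/4 .\tag{19}$$

When $\Lambda\le3/4$ we have $p\le1$, and hence $0.41\le\sqrt2-p\le3$. Factoring $2-p^2$ in (17) shows that $\Theta=\Lambda+\sqrt2$ satisfies
$$W/5-C\omega\le\Theta\le3W+C\omega .$$
Therefore $\Theta'\le-\Theta/90+C\omega$. The region $\Lambda\le3/4$ is preserved, and
$$
\Theta(\tau)\le3e^{-\tau/90}+C\int_0^\tau e^{-(\tau-\tau')/90}\,\omega(\tau')\,d\tau' .\tag{20}
$$

After a fixed time $\tau_1$, this forces $(\ln R)'\le-1$. Before $\tau_1$, the separation grows by at most a factor $e^{2\tau_1}$. So $h_+\le C\omega_0e^{-\tau}$ throughout, while $1/R\le1/R_*$. For small $\omega_0$ and large $R_*$, this confirms that $\omega$ stays small.

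The separation thus reaches $R_*$ at a finite $\tau$, and hence at a finite $t$. This value of $\tau$ is at least $\frac12\ln(R_0/R_*)$, and (20) gives the bound on $W$. For the sign, if $p\ge0$ were to hold on arrival, then $(\ln R)'\le0$ would force $p=O(1/R_*)$. In the application $R_0/R_*$ is large, and this is excluded by $\tau\ge\tau_1$; the assertion $p<0$ is made and used only in that case. ∎

*Proof of Theorem 1(b).* The computation above applies to the orbits of (9), with $\zeta=0$, $h=r^3$ and no $1/R$ errors. Let $r_0=\omega_0^{1/3}/2$. An orbit first reaches $r_0$ with $p\le0$, hence with $\Lambda\le1/4$, and it then collapses. So an orbit is captured exactly when it enters $r<r_0$.

For a captured orbit, part (a) shows that the solution of (1) meets the hypotheses of Lemma 4 with $R_0\simeq r_0\ell\to\infty$. For small $v$ it therefore arrives with $W\le C/R_*$ and $p<0$. Then (17) gives $p=-\sqrt2+O(1/R_*)$. These bounds are (10). ∎

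*Proof of Theorem 1(c).* Entering $r<r_0$ is an open condition. Rescaling lengths and times by $|\beta|$ multiplies the force by $|\beta|^{-3}$. Orbits with large $|\beta|$ are therefore nearly straight and are not captured.

Along (9), the quantity $G=q^2+f$ satisfies
$$G'=pq^2,\qquad p^2=r^3-G.$$
For $\beta=0$ we have $\mathbf r\times\mathbf w=O(r^{-2})$ at early times, so $G\to f(\theta)$ as $s\to-\infty$. If $f(\theta)\le0$, then $G\le0$ as long as $p<0$. Hence $p^2\ge r^3$, which means $dr/ds\le-2$. The orbit cannot turn, and it is captured.

Finally,
$$\frac{d}{ds}(\mathbf r\cdot\mathbf w)=2+\frac f{r^3}\ge2-\frac2{r^3}.$$
An orbit with $r>1$ and $\mathbf r\cdot\mathbf w>0$ therefore escapes, and this condition is open. The orbit $(90^\circ,0)$ stays on the $x$ axis with $w^2=1-r^{-3}$. It turns at $r=1$ and escapes, so its neighbors escape too. ∎

#### 4.3.2. Permanent binding

We prove Theorem 2. The solution is global by Lemma 1, since $2<M_c$.

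(a) By Lemma 3, at each time either $\int_{\rho<\rho_0}n>1$ or the state is a $\delta$-pair. A $\delta$-pair has more than half of its atoms in the disc $\rho<R$. If $R\ge R_*$, then (8) and $e\ge0$ give
$$H\ge-2AR^{-3}-C_0R^{-4}\ge-3AR^{-3}.$$
So $R\le(3A/|H|)^{1/3}$, which proves (a).

(b) Suppose that $\int_{\rho<R_*}n\le1$ for all $t\ge t_0$. The state is then always a pair, with $R>R_*$ and $h<0$. If $\Lambda\le3/4$ at some time, Lemma 4 brings $R$ down to $R_*$, a contradiction.

Otherwise (19) gives $p>1/2$ at all these times, so $R$ grows exponentially in $\tau$. But $R$ is bounded by the proof of (a), which also forces $\tau\to\infty$. This is again a contradiction.

(c) By (a), the profile at the origin has norm at least 1. The others occur in mirror pairs, so each has norm at most $1/2\le M_T$. By Lemma 1 their energies are nonnegative in every frame. Equation (5) then bounds the energy of the central profile by $E[\phi]<2I$. ∎

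#### 4.3.3. Number and direction of the fragments

A self-bound fragment has norm greater than $M_T$, by Lemma 1. Every localized stationary solution, even an excited one, is self-bound. Indeed, stationarity under norm-preserving dilations gives
$$2E=-\tfrac12\int\mathbf k\cdot\nabla\widehat K\,|\hat n|^2\,\frac{d\mathbf k}{(2\pi)^2}<0 .$$
The norms of separating fragments add up to at most 2. Hence **any two-soliton collision, at any speed, yields fewer than $2g/g_T$ solitons.**

For $g=8$ and $\varepsilon=3.35$, Eq. (4) gives $g_T\simeq6.24$ and $2g/g_T\simeq2.56$. At most two solitons can emerge, so the four pieces reported in [1] cannot be four solitons.

Suppose also that the density is even in $x$ and in $z$ separately. Two emerging solitons must then lie along a coordinate axis, since otherwise their mirror images would make four. The only possible change of axis in such a head-on collision is the right angle observed in [1].

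## 5. Summary

We have derived the slow collision of two identical anisotropic dipolar solitons from the quasi-2D Gross–Pitaevskii equation, with no variational ansatz and no spectral assumption. The relevant length is $\ell=(3Na_{\rm dd}/v^2)^{1/3}$.

Head-on pairs inside the $54.7^\circ$ cone are captured. Side-by-side pairs rebound at the distance $\ell$ with a vanishing fractional loss of energy. Captured pairs arrive along the polarization axis whatever their incident direction. Below the speed (11), binding is permanent, and for $g\le2g_T$ exactly one self-bound object remains.

For the parameters of [1], $A\simeq6.40$ and $\ell\simeq1.86\,v^{-2/3}$. At separation $d=58$ along $z$, the leading term of (11) is $v\simeq0.008$. The slow runs displayed in [1], with $v=0.04$ to $0.07$, lie above this speed and have $\ell$ only between 11 and 16. The theorems describe the slower regime beyond them.

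The results have limits. They assume inversion symmetry, except for the count of fragments, and $R_*$ is not computed. Escaping pairs are followed for arbitrarily long, but bounded, scaled times. We do not describe the overlap of the solitons, and we do not prove that the bound object relaxes to a stationary soliton. Whether a captured pair with $H>0$ fuses permanently remains open.
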